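# Anomaly induced transport from symmetry breaking to all orders in the magnetic field

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the current that the axial anomaly induces in a non-anomalous symmetry when both symmetries are explicitly broken. We use the holographic model of Tamang, Rai, Landsteiner and Megías, in which this current was known to first order in the magnetic field. We work to all orders in the field $B$, the mass $M$ and the vector chemical potential $\mu_v$, with full backreaction and at vanishing $\mu_a$ and $\mu_w$. For every regular solution the non-anomalous current lies strictly between zero and $\mu_vB/4\pi^2$. At strong field we prove that solutions exist and obtain the leading current in closed form. At fixed $M/T$ it scales as $B/\ln^2(B/T^2)$, and it depends on $\mu_v$ through the same trigamma function as for free fermions. Above a critical value of $M^2/[T^2\ln(B/T^2)]$, three black branes with different currents coexist, which signals a first order transition.

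## 1 Introduction

Quantum anomalies generate equilibrium currents along a magnetic field. The best known examples are the chiral magnetic effect [1] and the chiral separation effect [2]. If the anomaly is the only source of symmetry breaking, it fixes these currents, and they are exactly linear in the field. A mass term removes this protection. This matters in quark matter and in Weyl semimetals, where the axial symmetry is only approximate.

Megías [3] found that explicit breaking also allows the anomaly to drive a current that has no anomaly. Tamang, Rai, Landsteiner and Megías [4] studied this effect with full backreaction. Their model has a vector symmetry $v$, an axial symmetry $a$ and a non-anomalous symmetry $w$, and a source $M$ breaks one combination of $a$ and $w$. They computed the magnetic and vortical conductivities numerically, and found that $\sigma^B_{wv}$ grows from zero towards $\mu_v/4\pi^2$ as $M$ increases. Spontaneous breaking was later treated in the probe limit [5]. These works use Kubo formulae, so they describe only the term linear in $B$.

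Finite fields have been considered in related models without the symmetry $w$. Refs. [6,7] work in the probe limit. Sun and Yang [8] constructed neutral magnetic branes with scalar hair numerically and computed their magnetoconductivity. At strong field the magnetic brane of D'Hoker and Kraus [9] develops a long BTZ$\times\mathbb R^2$ throat, which has been used to compute correlators [10] and to study the relaxation of axial charge [11].

In this work we determine the non-anomalous current of the model of [4] beyond linear response. We first prove a sum rule and two-sided bounds that hold at every field strength. We then solve the strong field limit of the nonlinear Einstein-Maxwell-scalar equations. The resulting law has two features that linear response cannot detect. The share of the current carried by $w$ tends to zero logarithmically at any fixed mass, and the current can be a multivalued function of $\mu_v$.

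Section 2 defines the observables, and section 3 describes the model and its backgrounds. Section 4 contains the results and a comparison with weak coupling. We conclude in section 5. Appendix A lists the equations of motion, appendix B solves the scalar equation in the throat, and appendix C proves the strong field formula.

## 2 Constitutive relations beyond linear response

We apply a constant vector magnetic field $B>0$ along the $z$ axis, and denote by $J_a$ and $J_w$ the $z$ components of the axial and non-anomalous currents. For small fields
$$
J_a\simeq\sigma^B_{av}B,\qquad J_w\simeq\sigma^B_{wv}B. \tag{2.1}
$$
For $M=0$ one has $J_a=\mu_vB/2\pi^2$ and $J_w=0$.

Our aim is to find $J_a$ and $J_w$ as nonlinear functions of $B$, $T$, $M$ and $\mu_v$. We set $\mu_a=\mu_w=0$ throughout. By parity, both currents are even under $(\mu_a,\mu_w)\to-(\mu_a,\mu_w)$, so these two chemical potentials have no effect at first order.

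## 3 Holographic action

### 3.1 Holographic model with symmetry breaking

With unit AdS radius, and up to boundary terms, the action of [4] is
$$
\begin{aligned}
S=\frac1{16\pi G}\int d^5x\sqrt{-g}\,\Big[&R+12-\tfrac14\left(F_V^2+F_A^2+F_W^2\right)-|D\phi|^2+3|\phi|^2\\
&+\epsilon^{MNPQR}A_M\Big(\tfrac\kappa3F^A_{NP}F^A_{QR}+\kappa F^V_{NP}F^V_{QR}+\lambda R^I{}_{JNP}R^J{}_{IQR}\Big)\Big].
\end{aligned}\tag{3.1}
$$
Here $D_M=\partial_M-i(A_M-W_M)$ and $\kappa/16\pi G=-1/16\pi^2$. The scalar is dual to an operator of dimension three with source $M$. We define
$$
\gamma=16|\kappa|=\frac{16G}{\pi}. \tag{3.2}
$$
Our results hold for every $\gamma>0$ and every $\lambda$.

### 3.2 Background at finite magnetic field

We take all functions to depend on a radial coordinate $x\ge0$, with
$$
ds^2=\frac{dx^2}3-N^2dt^2+Z^2dz^2+r^2(dy_1^2+dy_2^2),\qquad r^2=\frac{B}{\sqrt{12}}\,e^{2\delta}, \tag{3.3}
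$$
$$
V=V_t\,dt\pm B\,y_1dy_2,\qquad A=A_z\,dz,\qquad W=W_z\,dz,\qquad \phi\ \text{real}. \tag{3.4}
$$
The sign is an orientation convention. We choose it so that $J_a=+\mu_vB/2\pi^2$ at $M=0$.

We call a solution *regular* if it has a smooth horizon at $x=0$ and is asymptotically AdS$_5$. At the horizon $N=V_t=0$ and $T=\sqrt3N'/2\pi$. At the boundary
$$
N/r\to1,\quad Z/r\to1,\quad r\phi\to M,\quad V_t\to\mu_v,\quad A_z\to0,\quad W_z\to0. \tag{3.5}
$$

It is convenient to introduce
$$
\beta=e^{-4\delta},\qquad \Sigma=NZe^{2\delta},\qquad \theta=\Sigma'/\Sigma,\qquad h=\ln Z,\qquad p=\Sigma/Z^2. \tag{3.6}
$$
The equation for $V_t$ can be integrated once. We call the integration constant $a_\infty$, and set $a=a_\infty-A_z$ and $b=a_\infty-W_z$. The Maxwell equations become
$$
V_t'=\gamma\beta p\,a,\qquad (pa')'=\gamma^2\beta p\,a-\tfrac23\phi^2p\,(b-a),\qquad (pb')'=\tfrac23\phi^2p\,(b-a). \tag{3.7}
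$$
The currents and the vector charge density are the boundary fluxes
$$
J_a=\frac{B}{2\pi^2\gamma}\,pa'\Big|_\infty,\qquad J_w=\frac{B}{2\pi^2\gamma}\,pb'\Big|_\infty,\qquad \rho_v=\frac{B}{2\pi^2}\,a_\infty. \tag{3.8}
$$
Counterterms do not contribute to these expressions, because $A_z-W_z=O(r^{-2})$. The Einstein and scalar equations are given in appendix A.

### 3.3 Background at zero temperature

For $\phi=a=b=0$ the Einstein equations reduce to
$$
\theta'=\frac{16-4\beta}3-\theta^2,\qquad h''=\frac{4+2\beta}3-\theta h',\qquad \delta''=\frac{4(1-\beta)}3-\theta\delta'. \tag{3.9}
$$
Any solution with $\theta,\delta,\delta'>0$ at one point flows to AdS$_5$. Indeed, $\delta'$ cannot reach zero, so $\beta$ decreases and $\theta$ stays between positive bounds. Then $\delta'$ is bounded below by a positive constant, $\beta\to0$ exponentially, and $(\theta,h',\delta')\to(4,1,1)/\sqrt3$.

The fixed point $(\theta,h',\delta',\delta)=(2,1,0,0)$ is AdS$_3\times\mathbb R^2$. Its exponents are $-4$, $-2$ and $-1\pm\sqrt{19/3}$, so exactly one orbit leaves it with $\delta>0$. This is the zero temperature brane of [9], which we denote by $(Z_\star,\delta_\star)$. Along it $N/Z$ is constant, because $\Sigma\,(\ln N/Z)'$ is conserved and $\Sigma\to0$ as $x\to-\infty$. We normalize $Z_\star e^{-x}\to1$ in that limit.

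In AdS$_3$ the scalar saturates the Breitenlohner-Freedman bound, and its solutions behave as $e^{-x}$ and $xe^{-x}$. Let $\chi$ be the solution on the zero temperature brane defined by
$$
\chi''+\theta\chi'+\chi=0,\qquad \lim_{x\to-\infty}Z_\star\chi=1,\qquad\text{and set}\qquad \alpha=\lim_{x\to+\infty}Z_\star\chi. \tag{3.10}
$$
The constant $\alpha$ is a pure number, independent of all couplings.

We now show that $\alpha>0$. Since $\theta'>4-\theta^2$ and $\theta(-\infty)=2$, we have $\theta>2$. The function $q=e^x\chi$ obeys $q''+(\theta-2)q'=(\theta-2)q$ and starts from $q=1$, $q'=0$. It is therefore increasing, and $\chi\ge e^{-x}$. If $\alpha$ vanished, $\chi$ would decay as $Z_\star^{-3}\propto e^{-\sqrt3x}$, which is incompatible with this bound.

## 4 Results for the currents

### 4.1 Results at arbitrary $B$

**Result 1.** *For every regular solution with $M\neq0$ and $\mu_v>0$,*
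$$
J_a+J_w=\frac{\mu_vB}{2\pi^2},\qquad 0<J_w<\frac{\mu_vB}{4\pi^2}<J_a. \tag{4.1}
$$

*Proof.* Eq. (3.7) gives $[p(a'+b')]'=\gamma V_t'$. Since $p(0)=0$, integration yields the sum rule. This is the usual radial conservation argument [12].

We next show that $V_t$ is monotonic. After reversing the sign of all three potentials if necessary, we may assume $a_\infty\ge0$. Multiply the equations for $a$ and $b$ by $a_-=\min(a,0)$ and $b_-=\min(b,0)$, add them, and integrate. The boundary terms vanish, and
$$
\int_0^\infty p\Big[a_-'^2+b_-'^2+\gamma^2\beta a_-^2+\tfrac23\phi^2(a-b)(a_--b_-)\Big]dx=0. \tag{4.2}
$$
Every term is non-negative, so $a\ge0$. Hence $V_t'$ has one sign, which must be the sign of $\mu_v$.

Finally, let $c$ be the regular solution of $(pc')'=\frac43\phi^2p\,c$ with $c(\infty)=1$. It is positive and non-decreasing. Since $M\ne0$, it satisfies $c<1$ at every finite $x$. The difference $d=b-a$ obeys $(pd')'=\frac43\phi^2p\,d-\gamma V_t'$, so
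$$
[p(cd'-dc')]'=-\gamma cV_t'.
$$
At the boundary $d=O(r^{-2})$ and $pc'=O(\ln r)$. Integration then gives $J_a-J_w=\frac B{2\pi^2}\int cV_t'\,dx$. Together with the sum rule, this implies
$$
J_w=\frac B{4\pi^2}\int_0^\infty(1-c)\,V_t'\,dx. \tag{4.3}
$$
The bounds follow from $0<c<1$ and $V_t'\ge0$. ∎

Eq. (4.3) is a finite field counterpart of the radial integrals known for chiral superfluids in linear response [13]. The upper bound in (4.1) is the large $M$ value found in [3,4]. Neither the magnetic field nor the backreaction can push $J_w$ up to this value.

### 4.2 Results in the large $B$ limit

We define
$$
L=\frac12\ln\frac B{T^2},\qquad g=\frac{M^2}{2\pi^2\alpha^2T^2L},\qquad \hat\mu=\frac{\mu_v}{2\pi T}, \tag{4.4}
$$
and the function
$$
I(\xi)=\sum_{n=1,3,5,\dots}\frac{2n}{(n^2+\xi^2)^2}=-\frac1{4\xi}\,\mathrm{Im}\,\psi'\Big(\frac{1+i\xi}2\Big), \tag{4.5}
$$
where $\psi$ is the digamma function. Note that $I(0)=7\zeta(3)/4$.

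**Result 2.** *Let $L\to\infty$ with $M>0$, with $\hat\mu>0$ fixed, and with $g\to g_0\in[0,\infty)$. Let $\xi$ be any root of*
$$
\hat\mu=\xi\,\big[1+g_0I(\xi)\big] \tag{4.6}
$$
*at which the two sides cross. For all sufficiently large $L$, the full nonlinear equations have a regular solution with exactly the prescribed $B$, $T$, $M$ and $\mu_v$. On this solution*
$$
\boxed{\;J_w=\frac{BT}{\pi\gamma L}\;g\,\xi\,I(\xi)\,\big[1+o(1)\big]\;} \tag{4.7}
$$
*and the horizon value of $A_z-W_z$ is $2\pi T\xi\,[1+o(1)]$.*

Such a root always exists, since the right side of (4.6) runs from $0$ to $\infty$. The proof is given in appendix C.

The mechanism is as follows. The throat has length $L$. Across it the scalar behaves as $xe^{-x}$, so the source felt near the horizon is $M/\alpha L$. This is the logarithmic running that is familiar at the Breitenlohner-Freedman bound [14]. The Chern-Simons term pins $A_z$ inside the throat, while $W_z$ is free to vary. The scalar sources the flux $pb'$ near the horizon, which gives (4.7). This flux makes $W_z$ drift linearly along the throat, and so reduces the value of $A_z-W_z$ seen by the scalar. Eq. (4.6) expresses this feedback.

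### 4.3 Results for the currents vs. $M$ and $\mu_v$

**Fixed $M/T$.** In this case $g_0=0$ and $\xi=\hat\mu$, so
$$
J_w=\frac{\mu_vB}{4\pi^4T^2}\,\frac{M^2}{\gamma\alpha^2L^2}\;I\Big(\frac{\mu_v}{2\pi T}\Big)\big[1+o(1)\big]. \tag{4.8}
$$
However large $M/T$ is, $J_w/B$ tends to zero as $1/\ln^2(B/T^2)$. By (4.1), the axial current then returns to its anomalous value. At weak field and large mass, by contrast, the two currents become equal [4].

**Masses with $M^2/T^2$ of order $L$.** Eqs. (4.6) and (4.7) give the non-anomalous share
$$
\frac{J_w}{J_a+J_w}=\frac1{\gamma L}\,\frac{gI(\xi)}{1+gI(\xi)}\,\big[1+o(1)\big]. \tag{4.9}
$$
It saturates at $1/\gamma L$ when $gI(\xi)$ is large.

**Coexisting solutions.** The right side of (4.6) fails to be monotonic precisely when $g_0>g_c$, where
$$
\frac1{g_c}=-\min_\xi\,(\xi I)',\qquad (\xi I)'=\sum_{n\ \rm odd}\frac{2n(n^2-3\xi^2)}{(n^2+\xi^2)^3}. \tag{4.10}
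$$
The $n$-th term is at least $-1/2n^3$, so $g_c\ge16/7\zeta(3)$. At $\xi=1$, keeping three terms and bounding the others by $2/n^3$ gives $(\xi I)'<-0.437$. Therefore
$$
1.90<g_c<2.29. \tag{4.11}
$$
For $g_0>g_c$ there is an open interval of $\hat\mu$ in which (4.6) has at least three crossing roots. Result 2 then provides three black branes with the same $B$, $T$, $M$ and $\mu_v$. Their currents are proportional to $\hat\mu-\xi$, so they differ at leading order.

Thermodynamics selects among these solutions. This step is not part of Result 2, since it assumes that they lie on a smooth branch along which $d\Omega=-\rho_v\,d\mu_v$ can be integrated. Appendix C.5 shows that $\rho_v=J_a=\mu_vB/2\pi^2-J_w$ up to exponentially small terms. The first law then gives, at leading order,
$$
\Omega=\Omega_0-\frac{\mu_v^2B}{4\pi^2}+\frac{BT^2}{\gamma L}\Big[(\hat\mu-\xi)^2+g\,\mathrm{Re}\,\psi\Big(\frac{1+i\xi}2\Big)\Big], \tag{4.12}
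$$
with $\Omega_0$ independent of $\mu_v$. The stationary points of the bracket are the roots of (4.6). For $g>g_c$ its minimum jumps to a larger $\xi$ as $\mu_v$ increases. At this first order transition $J_w$ drops discontinuously, and $J_a$ rises by the same amount.

### 4.4 Comparison with weak coupling

The same symmetries and anomalies are realized by two free Dirac fermions $\Psi$ and $\Xi$. We assign the $(v,a,w)$ charges $(1,1,0)$ to $\Psi_R$, $(1,-1,0)$ to $\Psi_L$, and $(1,0,1)$ to both chiralities of $\Xi$. The breaking term is $M\bar\Psi_R\Xi_L+\text{h.c.}$

The massless fields $\Psi_L$ and $\Xi_R$ carry the currents $\mp\mu_vB/4\pi^2$. The massive pair $\Psi_R,\Xi_L$ carries $\pm\nu B/4\pi^2$, where at any $B$ [2]
$$
\nu=\int_0^\infty dk\,\big[n_F(E_k-\mu_v)-n_F(E_k+\mu_v)\big],\qquad E_k^2=k^2+M^2. \tag{4.13}
$$
Hence $J_{a,w}=(\mu_v\pm\nu)B/4\pi^2$, which satisfies (4.1).

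The integrand equals $4T\,\mathrm{Im}\sum_n z_n/(z_n^2+E_k^2)$, where $z_n=n\pi T-i\mu_v$ and $n$ is odd and positive. It follows that $\partial\nu/\partial M^2=-\pi T\,\mathrm{Im}\sum_nz_n^{-2}$ at $M=0$, and so
$$
J_w^{\rm free}=\frac{\mu_vB}{4\pi^4T^2}\,M^2\,I\Big(\frac{\mu_v}{\pi T}\Big)+O(M^4). \tag{4.14}
$$
This has the same form as (4.8). In both theories the mass operator has dimension one in the effective two-dimensional description, and it is probed at a momentum along $B$. That momentum is $2\mu_v$ for the fermions and $\mu_v$ in the throat. The qualitative difference at strong coupling is the running mass $M/(\sqrt\gamma\,\alpha L)$.

## 5 Discussion and outlook

We have extended the magnetic response of the non-anomalous current found in [4] to finite magnetic field, with full backreaction. The current survives at every field strength and obeys the bounds (4.1). At strong field it is given by (4.6) and (4.7), which are nonlinear in the field, the mass and the chemical potential. Unlike the free fermion current, it is not proportional to $B$, and it can be multivalued.

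These results have several limitations. The expansion parameter in Result 2 is $1/\ln(B/T^2)$, so the asymptotic regime is approached slowly. We have defined $\alpha$ and proved that it is positive, but we have not evaluated it. We have not shown that the solutions constructed here are the only ones, and spatially modulated phases could preempt the transition of section 4.3.

It would be natural to include finite $\mu_a$ and $\mu_w$, which source $g_{tz}$, and to go beyond linear order in the vorticity. It would also be interesting to follow the coexistence region to moderate fields.

## Appendix A: Equations of motion

The Einstein equations following from (3.1) are
$$
R_{MN}=\sum_{V,A,W}\Big(\tfrac12F_{MP}F_N{}^P-\tfrac1{12}g_{MN}F^2\Big)+\mathrm{Re}\big(D_M\phi\,\overline{D_N\phi}\big)-(4+|\phi|^2)g_{MN}, \tag{A.1}
$$
plus a term proportional to $\lambda$. That term is odd under $y_1\to-y_1$. Every symmetric tensor or vector that is invariant under rotations of the $y$ plane is even under this reflection. The $\lambda$ terms therefore drop out of all the equations. We also have $F_A\wedge F_A=0$. The remaining Chern-Simons term reduces to $8|\kappa|B\,A_zV_t'$, which leads to (3.7).

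We write $\mathcal D=\partial_x^2+\theta\,\partial_x$ and
$$
E^2=\frac{\gamma^2\beta a^2}{Z^2},\qquad H^2=\frac{a'^2+b'^2}{Z^2},\qquad D=\frac{b-a}Z. \tag{A.2}
$$
The components $R^t{}_t$, $R^z{}_z$ and $R^{y_1}{}_{y_1}$ equal $-3\mathcal D\ln N$, $-3\mathcal Dh$ and $-3\mathcal D\delta$, respectively. The corresponding Einstein equations and the scalar equation are equivalent to
$$
\Sigma''=(4+Q_1)\Sigma,\qquad \mathcal Dh=2+Q_2,\qquad \mathcal D\delta=\tfrac{16}3\delta+Q_3,\qquad \mathcal D\phi=\big(\tfrac13D^2-1\big)\phi, \tag{A.3}
$$
where
$$
\begin{aligned}
Q_1&=\tfrac13\big[4(1-\beta)+4\phi^2-\phi^2D^2\big]+\tfrac16(H^2-E^2),\\
Q_2&=\tfrac13\big[2(\beta-1)+\phi^2-\phi^2D^2\big]-\tfrac16E^2-\tfrac13H^2,\\
Q_3&=\tfrac13\big[4(1-\beta-4\delta)+\phi^2\big]+\tfrac16(H^2-E^2).
\end{aligned}\tag{A.4}
$$
The radial constraint is $\mathcal C=0$, with
$$
\mathcal C=\theta^2-\frac{N'^2}{N^2}-h'^2-2\delta'^2-\phi'^2-4-\phi^2+2\beta-\tfrac12(H^2-E^2)+\tfrac13\phi^2D^2. \tag{A.5}
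$$
The Bianchi identity gives $(\Sigma^2\mathcal C)'=0$. Since $\mathcal C$ is bounded at a smooth horizon, where $\Sigma=0$, the constraint holds automatically.

## Appendix B: Scalar field in the throat

The BTZ$\times\mathbb R^2$ solution is $\Sigma=\frac12\sinh2x$, $Z=\cosh x$, $\delta=0$. For constant $b-a=\sqrt3\,\xi$, a test field $\phi=f\,\mathrm{sech}\,x$ obeys
$$
(\tanh x\,f')'=(1+\xi^2)\tanh x\;\mathrm{sech}^2x\;f. \tag{B.1}
$$
In the variable $\tanh^2x$ this is a hypergeometric equation. Its regular solution is
$$
f_\xi=\frac{\pi}{2\cosh(\pi\xi/2)}\;{}_2F_1\Big(\frac{1+i\xi}2,\frac{1-i\xi}2;1;\tanh^2x\Big). \tag{B.2}
$$
At large $x$,
$$
f_\xi=\ln\cosh x+\psi(1)-\mathrm{Re}\,\psi\Big(\frac{1+i\xi}2\Big)+O(xe^{-2x}). \tag{B.3}
$$
Differentiating (B.1) with respect to $\xi$ gives
$$
\big[\tanh x\,(f_\xi\,\partial_\xi f_\xi'-f_\xi'\,\partial_\xi f_\xi)\big]'=2\xi\tanh x\;\mathrm{sech}^2x\,f_\xi^2 .
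$$
We integrate this identity and use (B.3) to obtain
$$
\int_0^\infty\tanh x\;\mathrm{sech}^2x\,f_\xi^2\,dx=\frac1{2\xi}\,\partial_\xi\,\mathrm{Re}\,\psi\Big(\frac{1+i\xi}2\Big)=I(\xi). \tag{B.4}
$$

## Appendix C: Solutions in the large $B$ limit

We prove Result 2 by a fixed point argument. As in Shil'nikov's problem [15], the growing modes $\delta$ and $a$ are prescribed at the outer end $x=X$ of the throat. All other data are prescribed at the horizon.

### C.1 Setting

The equations are invariant under separate rescalings of $(N,V_t)$ and of $(Z,a,b)$. We first normalize at the horizon. We write $\phi=\varepsilon f\,\mathrm{sech}\,x$ and impose
$$
\Sigma(0)=0,\quad\Sigma'(0)=1,\quad h(0)=0,\quad f(0)=f_\xi(0),\quad b(0)=\sqrt3\,\xi,\quad\delta(X)=\delta_X,\quad a(X)=a_X. \tag{C.1}
$$
The derivatives of $h,\delta,f,a,b$ vanish at $x=0$.

In this appendix $\xi$ is a parameter, and $\xi_0$ denotes the chosen root of (4.6). The four parameters range over
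$$
a_X\in[0,a_{\max}],\qquad\delta_X\in[\tfrac12\delta_0,\delta_0],\qquad\varepsilon\in[\tfrac12\varepsilon_0,2\varepsilon_0],\qquad\xi\in[\xi_-,\xi_+]. \tag{C.2}
$$
Here $\varepsilon_0^2=3g/2L$ and $a_{\max}=1+\sqrt3\,\xi_+[1+4(g_0+1)I(0)]$. The interval $[\xi_-,\xi_+]\subset(0,\infty)$ contains $\xi_0$ in its interior and no other root. The constant $\delta_0$ is small and fixed, and $X=L+O(1)$ is chosen in section C.4. In particular $\varepsilon^2=O(1/X)$.

All $o(1)$ terms refer to $X\to\infty$ and are uniform in the parameters. With $\sigma=\frac12\min(\gamma,1)$, we define
$$
\eta=\frac{\mathrm{sech}\,x}{\sqrt X}+\delta_0\frac{\cosh x}{\cosh X},\qquad\bar\eta=\frac1{\sqrt X}+\delta_0e^{x-X},\qquad u=\frac1X+e^{\sigma(x-X)}. \tag{C.3}
$$
Let $\mathcal K$ consist of parameters in (C.2), together with continuous functions $h,\delta,f,b'$ and a $C^1$ function $a$ on $[0,X]$, such that
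$$
|h-\ln\cosh x|\le1,\quad|\delta|\le\eta,\quad|f|\le K(1+x),\quad|a|+|a'|\le Ku,\quad|b'|\le K/X. \tag{C.4}
$$
This set is closed, bounded and convex.

### C.2 The throat

In this subsection the constants $C$ depend only on $\gamma$, $g_0$ and $\xi_\pm$, provided that $X$ is large enough for the given $K$ and $\delta_0$.

On $\mathcal K$, the quantities $\phi^2$, $\phi^2D^2$, $E^2$ and $H^2$ are bounded by a $K$-dependent multiple of $X^{-1}\mathrm{sech}\,x$. They are therefore $o(1)\,\eta$, and
$$
|Q_1|+|Q_2|\le C\eta,\qquad|Q_3|\le C\delta_0\eta. \tag{C.5}
$$
We evaluate the $Q_i$ at a point of $\mathcal K$ and solve four linear problems in turn, with the conditions (C.1). The new functions carry a tilde.

*(i) The functions $\Sigma$ and $h$.* Since $\int_0^x\eta\le C\bar\eta$, Gronwall's inequality gives $\Sigma=\frac12\sinh2x\,[1+O(\bar\eta)]$. The Wronskian of $\Sigma$ with $\sinh2x$ then gives $\theta=2\coth2x+O(\eta)$. The equation for $\tilde h$ becomes $[\Sigma(\tilde h'-\tanh x)]'=O(\eta)\Sigma$. With $p=\Sigma e^{-2\tilde h}$, we obtain
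$$
\tilde h'=\tanh x+O(\eta),\quad\tilde h=\ln\cosh x+O(\bar\eta),\quad p=\tanh x\,[1+O(\bar\eta)],\quad\frac{p'}p=\frac2{\sinh2x}+O(\eta). \tag{C.6}
$$

*(ii) The function $\delta$.* For $\theta=2\coth2x$ one has $\mathcal D\cosh x\le3\cosh x$ and $\mathcal D\,\mathrm{sech}\,x\le0$. Hence $(\frac{16}3-\mathcal D)\eta\ge2\eta$ for small $\delta_0$. The maximum principle gives $|\tilde\delta|\le\eta$, and one integration gives $|\tilde\delta'|\le C\eta$.

We also need the sign of $\tilde\delta'(X)$. The logarithmic derivative $y$ of the regular homogeneous solution obeys $y'=\frac{16}3-\theta y-y^2$. Since $\theta\le3$ for $x\ge1$, we have $y\ge1$ for $x\ge2$. The part sourced by $Q_3$ contributes $O(\delta_0^2)$ to $\tilde\delta'(X)$. Thus $\tilde\delta'(X)\ge\delta_0/4$.

*(iii) The scalar.* We use $D=(b-a)e^{-\tilde h}$, for which $\frac13D^2=\xi^2\mathrm{sech}^2x+O(\eta)$. Then $\tilde f$ obeys (B.1) with an extra term $\tanh x\;O(\eta)(|\tilde f|+|\tilde f'|)$. Set
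$$
\varrho=\frac{|\tilde f-f_\xi|+|\tilde f'-f_\xi'|}{1+x}.
$$
Two integrations give
$$
\varrho(x)\le C\int_0^x\min(1+y,\,1+x-y)\,\big[(\mathrm{sech}^2y+\eta)\varrho+\eta\big]dy. \tag{C.7}
$$
The inhomogeneous term is $O(\bar\eta(x))$. The kernel is at most $C\min(1+y,1+X-y)(\mathrm{sech}^2y+\eta)$, whose integral is bounded. Gronwall's inequality yields
$$
|\tilde f-f_\xi|+|\tilde f'-f_\xi'|\le C(1+x)\,\bar\eta. \tag{C.8}
$$

*(iv) The gauge fields.* We solve (3.7) with the source $\frac23\tilde\phi^2p\,(b-a)$, which is at most $CX^{-1}p\,\mathrm{sech}\,x$ in magnitude. This gives $|\tilde b'|\le C/X$ at once.

For $\tilde a$ we use the barrier $U=X^{-1}\mathrm{sech}\,\sigma x+\cosh\sigma x/\cosh\sigma X$. By (C.6), $p^{-1}(pU')'\le[2\sigma^2+O(\eta)]U$. Since $2\sigma^2\le\gamma^2/2$, it follows that $\gamma^2\beta U-p^{-1}(pU')'\ge\gamma^2U/4$. The maximum principle gives $|\tilde a|\le CU$, and one integration gives $|\tilde a'|\le Cu$.

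We now fix $\delta_0$ small, and $K$ larger than the constants just found. The new functions then satisfy (C.4). They are also bounded with one more derivative, so the map is compact.

### C.3 The outer region

From here on constants may depend on $\delta_0$. For $x\ge X$ we solve the full equations as an initial value problem, starting from the new functions. They form a smooth autonomous system for
$$
\theta,\ h',\ \delta',\ \beta\qquad\text{and}\qquad\phi,\ \phi',\ a/Z,\ a'/Z,\ b/Z,\ b'/Z. \tag{C.9}
$$
At $x=X$ the last six variables are $O(Xe^{-X})$. The first four lie in a compact set with $\theta,\delta,\delta'>0$, which flows to AdS$_5$ by section 3.3.

The AdS$_5$ point is a sink of the full system. In units of $1/\sqrt3$, its exponents are $-8$ for $\theta$, $-4$ for $h'$, $\delta'$ and $\beta$, and $-1,-3$ for each matter field. For large $X$ all our solutions therefore approach it exponentially and uniformly. The limits
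$$
k_t=\lim r/N,\qquad k_z=\lim r/Z,\qquad \lim Z\phi,\qquad a(\infty),\qquad b(\infty)
$$
exist and depend continuously on the initial data. Rescaling $(N,V_t)$ by $k_t$ and $(Z,a,b)$ by $k_z$, we read off
$$
T_{\rm out}=\frac{\sqrt3}{2\pi}k_te^{-2\delta(0)},\qquad M_{\rm out}=k_z\lim Z\phi,\qquad\mu_{\rm out}=k_t\gamma\int_0^\infty\beta p\,a\,dx. \tag{C.10}
$$

To the parameters $a_X,\delta_X,\varepsilon,\xi$ we associate, in this order, the mismatches
$$
a(\infty)-b(\infty),\qquad\ln\frac{T_{\rm out}}T,\qquad\frac{M_{\rm out}}{T_{\rm out}}-\frac MT,\qquad\pm\Big(\frac{\mu_{\rm out}}{T_{\rm out}}-\frac{\mu_v}T\Big). \tag{C.11}
$$
The last sign is $+$ if the right side of (4.6) increases through $\xi_0$, and $-$ otherwise. We update each parameter by subtracting its mismatch and projecting back onto its interval.

Together with section C.2, this defines a continuous compact map of $\mathcal K$ into itself. By Schauder's theorem it has a fixed point. The fixed point solves (3.7) and (A.3) on the whole half line, and its horizon is smooth by the usual Frobenius argument. It remains to show that the four mismatches vanish.

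### C.4 Boundary data

We set $x=X+s$ and let $X\to\infty$. By the bounds of section C.2, every sequence of fixed points has a subsequence that converges on compact intervals of $s$, after rescaling $Z$ and $\phi$. By section C.3, the boundary limits converge as well. We now identify the limit.

*Metric.* The limit solves (3.9) and tends to AdS$_3\times\mathbb R^2$ as $s\to-\infty$. It is therefore the zero temperature brane, shifted by the amount $\tau$ for which $\delta_\star(\tau)=\delta_X$. The function $\tau(\delta_X)$ is strictly increasing. By (C.6), the constant ratio $N/Z$ equals one in the limit. Hence $k_t/k_z\to1$ and
$$
2\pi T_{\rm out}=\sqrt3\,k_z[1+o(1)],\qquad T_{\rm out}=C_\star\sqrt B\,e^{\tau-X}[1+o(1)], \tag{C.12}
$$
where $C_\star>0$ depends only on the zero temperature brane. We choose $X=L+\ln C_\star+\tau(\frac34\delta_0)$.

*Scalar.* By (B.3), (C.6) and (C.8), $Z\phi/\varepsilon X=1+O(e^s)+o(1)$ for fixed $s\le0$. Its limit is thus $Z_\star\chi$, and
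$$
\frac{M_{\rm out}}{T_{\rm out}}=\frac{2\pi}{\sqrt3}\,\alpha\varepsilon X\,[1+o(1)]=\frac MT\,\frac\varepsilon{\varepsilon_0}\,[1+o(1)]. \tag{C.13}
$$

*The field $a$.* In the limit $p=e^{2\delta}$ and $(pa')'=\gamma^2a/p$. The only solution with $a=O(e^{\sigma s})$ as $s\to-\infty$ is $a=a_X\exp(\gamma\int_0^sds/p)$. It satisfies $pa'=\gamma a$ and $a(\infty)\ge a_X$. We combine this with $[p(a'+b')]'=\gamma^2\beta pa$ and $pb'|_X=O(\varepsilon^2)$ to get
$$
\frac{\mu_{\rm out}}{2\pi T_{\rm out}}=\frac{a(\infty)}{\sqrt3}+o(1). \tag{C.14}
$$

*The field $b$.* By (B.4), (C.4), (C.6) and (C.8), for $x\le X$,
$$
pb'=\frac2{\sqrt3}\,\varepsilon^2\xi\,\big[I(\xi)+O(e^{-x})+o(1)\big]. \tag{C.15}
$$
Along the throat $1/p=\coth x\,[1+O(\bar\eta)]$, and beyond it $1/p$ decays exponentially. Integration gives
$$
b(\infty)=\sqrt3\,\xi\,\big[1+\tfrac23\varepsilon^2X\,I(\xi)\big]+o(1). \tag{C.16}
$$

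At a fixed point, a mismatch can be nonzero in only two cases. Either it is positive and its parameter is at the lower end of its interval, or it is negative and the parameter is at the upper end. We exclude these cases in turn, for large $X$.

1. By (C.16), the first mismatch is negative at $a_X=0$ and positive at $a_X=a_{\max}$. Hence $a(\infty)=b(\infty)$.
2. By (C.12), the second mismatch is $\tau(\delta_X)-\tau(\frac34\delta_0)+o(1)$. Hence $T_{\rm out}=T$.
3. By (C.13), the third mismatch is negative at $\varepsilon_0/2$ and positive at $2\varepsilon_0$, so it vanishes. It follows that $\frac23\varepsilon^2X=g\,[1+o(1)]$.
4. By (C.14) and (C.16), $\mu_{\rm out}/2\pi T=\xi[1+g_0I(\xi)]+o(1)$. The fourth mismatch is therefore negative at $\xi_-$ and positive at $\xi_+$. Hence $\mu_{\rm out}=\mu_v$, and $\xi\to\xi_0$.

We have obtained a regular solution with the prescribed data. Since $a(\infty)=b(\infty)$, the flux $pb'$ changes only by $O(\varepsilon^2X^2e^{-2X})$ beyond $x=X$. Eqs. (3.8), (C.12) and (C.15) then give
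$$
J_w=\frac B{2\pi^2\gamma}\,\frac{2\pi T}{\sqrt3}\,\frac2{\sqrt3}\,\varepsilon^2\xi I(\xi)\,[1+o(1)]=\frac{BT}{\pi\gamma L}\,g\,\xi_0I(\xi_0)\,[1+o(1)]. \tag{C.17}
$$
At the horizon, $A_z-W_z=k_z[\sqrt3\,\xi-a(0)]=2\pi T\xi_0\,[1+o(1)]$. This proves Result 2. ∎

### C.5 Charge density

In the normalization (3.5), the combination $Y=pa'-\gamma a$ obeys
$$
Y'+\frac\gamma pY=-(pb')'+\frac{\gamma^2a}p\Big(\frac{N^2}{Z^2}-1\Big). \tag{C.18}
$$
The Einstein equations give $\mathcal D\ln(N/Z)=\frac12(E^2+H^2)+\frac13\phi^2D^2$. Together with (C.4), this shows that $N/Z-1$ is exponentially small in $X$ for $x\ge X/2$. The integral of $|(pb')'|$ over that region is exponentially small as well.

The value $Y(X/2)$ is damped by the factor $\exp(-\gamma\int_{X/2}^Xdx/p)$, which is also exponentially small. Hence $Y(\infty)/T=O(e^{-\epsilon L})$ for some $\epsilon>0$. By (3.8), $\rho_v=J_a+O(BTe^{-\epsilon L})$.
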